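\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\rar}{\rightarrow}
\newcommand{\into}{\hookrightarrow}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\blk}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A splitting criterion for ACM bundles]{An elementary proof of Tripathi's splitting criterion for ACM bundles over hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Tripathi says that an arithmetically Cohen-Macaulay bundle $E$ on a smooth hypersurface of dimension $\geq 5$ is a sum of line bundles exactly when $H^i_*(\wedge^2E)$ vanishes for $1\leq i\leq 4$. We deduce this from Hilbert's syzygy theorem by comparing sums and intersections of a few sheaves on the ambient projective space. The Huneke-Wiegand theorem is not needed. The proof also applies to singular hypersurfaces and in every characteristic.
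\end{abstract}
\maketitle

\section{Introduction}

The base field $K$ is arbitrary. Let $X\subset\p^{n+1}$ be the hypersurface, not necessarily smooth, defined by a nonzero form $f$ of degree $d\geq1$. For a sheaf $E$ put $H^i_*(E)=\oplus_{k\in\Z}H^i(E(k))$. A vector bundle $E$ on $X$ is \textit{arithmetically Cohen-Macaulay (ACM)} if $H^i_*(E)=0$ for $0<i<n$. A bundle on $X$ or on $\p^{n+1}$ is \textit{split} if it is a direct sum of line bundles $\cO(a)$. When $n\geq3$ every line bundle on $X$ has this form, by the Grothendieck-Lefschetz theorem \cite[XII, Corollaire 3.7]{SGA2}.

Horrocks \cite{Hor} showed that on projective space every ACM bundle splits. On a hypersurface one expects the same of bundles of small rank.

\begin{conjecture}[Buchweitz, Greuel and Schreyer \cite{BGS}]
On a smooth hypersurface of dimension $n$, every ACM bundle of rank less than $2^{\lfloor (n-1)/2\rfloor}$ is split.
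\end{conjecture}

Rank 2 was settled by Kleppe \cite{Kle}, and \cite{MRR} contains another proof. Tripathi settled rank 3, first for $n\geq7$ \cite{T16} and then for all $n\geq5$ \cite{T17}. For rank 3 bundles on general hypersurfaces of lower dimension, see \cite{RT19}, \cite{RT22}. A related result of \v{C}esnavi\v{c}ius \cite{Ces} says that a bundle $E$ on a complete intersection of dimension $\geq3$ splits if $H^1_*$ and $H^2_*$ of $E\otimes E^{\vee}$ vanish. Its proof uses Lefschetz algebraization and a theorem from \cite{HW97}.

This note gives a short proof of the two theorems of \cite{T17}, where $X$ is assumed smooth and $K$ algebraically closed of characteristic 0.

\begin{theorem}\label{thm_rank3}
On a hypersurface of dimension $n\geq5$, every ACM bundle of rank $3$ is split.
\end{theorem}

As in \cite{T17}, this is a quick consequence of the main theorem, in which the rank is arbitrary.

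\begin{theorem}\label{thm_main}
An ACM bundle $E$ on a hypersurface $X$ of dimension $n\geq5$ is split if and only if $H^i_*(X,\wedge^2E)=0$ for $i=1,2,3,4$.
\end{theorem}

The only earlier proof we know is that of \cite{T17}. It studies a cokernel sheaf on a thickening of $X$, and shows in turn that $\wedge^2E$, the exterior square of the syzygy bundle of $E$, and $S^2E$ are ACM. It then proves that $H^0_*(E)\otimes H^0_*(E)$ is a maximal Cohen-Macaulay module, and concludes by the theorem of Huneke and Wiegand on such tensor products \cite[Theorem 3.1]{HW94}.

We keep Tripathi's plan of passing from the exterior square to the tensor square, but carry it out on $\p^{n+1}$. All the steps above are then replaced by four sequences of the form
\begin{equation}\label{eq_MV}
0\rar P\cap Q\xrightarrow{\,s\mapsto(s,-s)\,} P\oplus Q\xrightarrow{\ +\ } P+Q\rar0 .
\end{equation}
Besides these, the proof that $E$ splits uses only the cohomology of line bundles on $\p^{n+1}$ and textbook facts about free resolutions over a polynomial ring.

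\section{Preliminaries}\label{sec_prelim}

Let $R=K[x_0,\ldots,x_{n+1}]$ and $\fm=(x_0,\ldots,x_{n+1})$, and write $\Gamma$ for $H^0_*$. Sheaves on $X$ are regarded as sheaves on $\p^{n+1}$. The two lemmas of this section are standard, and we include their proofs.

\begin{lemma}\label{lem_res}
Let $E$ be an ACM bundle on $X$ with no direct summand of the form $\cO_X(a)$. Then $E\cong F/G$ for split bundles $G\subset F$ on $\p^{n+1}$ such that
\begin{equation}\label{eq_min}
\Gamma G\subset\fm\,\Gamma F\qquad\text{and}\qquad f\,\Gamma F\subset\fm\,\Gamma G .
\end{equation}
\end{lemma}

\begin{proof}
Since $E$ is ACM, the finitely generated $R$-module $\Gamma E$ has depth at least $n+1$. By the Auslander-Buchsbaum formula its minimal free resolution has length at most one, so it can be written as
\[
0\rar\Gamma G\rar\Gamma F\rar\Gamma E\rar0
\]
with $F$ and $G$ split. Minimality is the first inclusion in \eqref{eq_min}.

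As $f$ annihilates $\Gamma E$, we have $f\,\Gamma F\subset\Gamma G$. Suppose that $fe\notin\fm\,\Gamma G$ for some homogeneous $e\in\Gamma F$. Then $fe$ is part of a homogeneous basis of $\Gamma G$, so $\lambda(fe)=1$ for some homogeneous $R$-linear map $\lambda:\Gamma G\rar R$. The map $\Gamma F\rar R$, $u\mapsto\lambda(fu)$, sends $e$ to $1$ and $\Gamma G$ into $fR$. It induces a homogeneous surjection of $R/(f)$-modules $\Gamma E\rar R/(f)$, which must split. This gives $E$ a summand $\cO_X(a)$, contrary to our assumption.
\end{proof}

When working in a stalk, we also write $f$ for a local equation of $X$.

\begin{lemma}\label{lem_local}
At every point $p\in\p^{n+1}$ there is a decomposition $F_p=A\oplus B$ into free modules such that $G_p=fA\oplus B$.
\end{lemma}

\begin{proof}
If $p\notin X$, take $A=0$. If $p\in X$, then $F_p/fF_p\rar E_p$ is a surjection of free modules over the local ring $\cO_{X,p}$. So $F_p/fF_p$ has a basis of which one part maps to a basis of $E_p$ and the other part spans the kernel. Lift it to a basis of $F_p$, and let $A$ and $B$ be the spans of the two parts. Then $G_p=fF_p+B=fA\oplus B$.
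\end{proof}

\section{Two kernel sheaves}\label{sec_kernel}

Let $E=F/G$ be as in Lemma \ref{lem_res}. We regard $G\otimes F$, $F\otimes G$ and $G\otimes G$ as subsheaves of $F\otimes F$. We do the same for $\wedge^2F$ and $\wedge^2G$, using $a\wedge b\mapsto a\otimes b-b\otimes a$. For any subsheaf $P\subset F\otimes F$, multiplication by $f$ identifies $P(-d)$ with a subsheaf $fP\subset P$. Consider the kernels
\[
U=\Ker(F\otimes F\rar E\otimes E),\qquad U'=\Ker(\wedge^2F\rar\wedge^2E),
\]
and the intersections
\[
V=(G\otimes F)\cap(F\otimes G),\qquad V'=(G\otimes F)\cap\wedge^2F .
\]

\begin{proposition}\label{prop_seq}
There are short exact sequences, all of the form \eqref{eq_MV},
\begin{gather}
0\rar fU'\rar \wedge^2G\oplus f(\wedge^2F)\rar V'\rar0, \label{seq_a}\\
0\rar V'\rar (G\otimes F)\oplus U'\rar U\rar0, \label{seq_b}\\
0\rar fU\rar (G\otimes G)\oplus f(F\otimes F)\rar V\rar0, \label{seq_c}\\
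0\rar V\rar (G\otimes F)\oplus(F\otimes G)\rar U\rar0. \label{seq_d}
\end{gather}
\end{proposition}

\begin{proof}
In each line we must show that the outer terms are the intersection and the sum of the two middle summands. This can be checked in the stalk at a point $p$.

Choose bases of the modules $A$ and $B$ of Lemma \ref{lem_local}. Elements of $F_p\otimes F_p$ become square matrices divided into four blocks, with rows corresponding to the first factor. The map to $E_p\otimes E_p$ takes a matrix to its upper left block modulo $f$. Let an array in square brackets denote the module of all matrices whose blocks are divisible by the entries shown. At $p$ we have
\begin{align*}
G\otimes F&=\blk{f}{f}{1}{1}, & F\otimes G&=\blk{f}{1}{f}{1}, & U&=\blk{f}{1}{1}{1},\\[4pt]
G\otimes G&=\blk{f^2}{f}{f}{1}, & f(F\otimes F)&=\blk{f}{f}{f}{f}, & V&=\blk{f}{f}{f}{1}.
\end{align*}
The sum of two such modules has the lower power of $f$ in each block, and their intersection has the higher power. This gives \eqref{seq_c} and \eqref{seq_d}.

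The stalk of $\wedge^2F$ consists of the alternating matrices, that is, the skew-symmetric matrices with zero diagonal. The stalks of $\wedge^2G$, $f(\wedge^2F)$, $U'$, $V'$ consist of the alternating matrices in $G\otimes G$, $f(F\otimes F)$, $U$, $V$ respectively. These four arrays are symmetric, and an alternating matrix is freely determined by its entries above the diagonal. So the computation that gave \eqref{seq_c}, applied to those entries, gives \eqref{seq_a}.

Finally, $G\otimes F\subset U$ and $U'=U\cap\wedge^2F$, so $(G\otimes F)\cap U'=V'$. If a matrix in $U_p$ has upper right block $C$, then subtracting
$\left(\begin{smallmatrix}0&C\\-C^t&0\end{smallmatrix}\right)\in U'_p$
leaves a matrix in $(G\otimes F)_p$. Hence $(G\otimes F)+U'=U$, which gives \eqref{seq_b}.
\end{proof}

\section{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{thm_main}]
If $E$ is split, then $\wedge^2E$ is split and hence ACM, which gives the vanishing since $n\geq5$.

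Conversely, assume that $H^i_*(\wedge^2E)=0$ for $i=1,2,3,4$. This condition and the ACM condition pass to direct summands of $E$. We may therefore assume that $E$ has no summand $\cO_X(a)$, and must show that $E=0$. We use the notation of Section \ref{sec_kernel}.

Since $n\geq5$, split bundles on $\p^{n+1}$ have $H^i_*=0$ for $1\leq i\leq5$. The sequence $0\rar U'\rar\wedge^2F\rar\wedge^2E\rar0$ therefore gives
\[
H^i_*(U')=0\quad\text{for } i=2,3,4,5.
\]
Apart from $U'$, every middle summand in Proposition \ref{prop_seq} is split. Taking cohomology of the four sequences in order, we get
\begin{align*}
H^i_*(V')&=0\quad\text{for } i=1,2,3,4 &&\text{by \eqref{seq_a}},\\
H^i_*(U)&=0\quad\text{for } i=2,3 &&\text{by \eqref{seq_b}},\\
H^i_*(V)&=0\quad\text{for } i=1,2 &&\text{by \eqref{seq_c}},\\
H^1_*(U)&=0 &&\text{by \eqref{seq_d}}.
\end{align*}
Thus $H^1_*(U)=H^1_*(V)=0$, and $E=0$ by Proposition \ref{prop_end} below.
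\end{proof}

\begin{remark}
The degrees $1,2,3,4$ can be replaced by $a,a+1,a+2,a+3$ for any $1\leq a\leq n-4$. Indeed, \eqref{seq_a} and \eqref{seq_b} then give $H^{a+1}_*(U)=H^{a+2}_*(U)=0$. For $1\leq j\leq n$, sequences \eqref{seq_d} and \eqref{seq_c} give injections $H^j_*(U)\into H^{j+1}_*(V)$ and $H^j_*(V)\into H^{j+1}_*(fU)$. These carry the vanishing down to $H^1_*(U)$ and $H^1_*(V)$.
\end{remark}

\section{$H^1_*(U)=H^1_*(V)=0$ implies $E=0$}

We use Hilbert's syzygy theorem in the following form: in any graded free resolution of a finitely generated graded $R$-module, the $j$-th syzygy module is free for $j\geq n+2$.

\begin{proposition}\label{prop_end}
Let $E$, $U$, $V$ be as in Section \ref{sec_kernel}. If $H^1_*(U)=H^1_*(V)=0$, then $E=0$.
\end{proposition}

\begin{proof}
By hypothesis, \eqref{seq_d} and \eqref{seq_c} remain exact after applying $\Gamma$:
\[
0\rar\Gamma V\rar L_0\rar\Gamma U\rar0,\qquad 0\rar\Gamma U(-d)\rar L_1\rar\Gamma V\rar0,
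\]
where $L_0=(\Gamma G\otimes_R\Gamma F)\oplus(\Gamma F\otimes_R\Gamma G)$ and $L_1$ are finitely generated free $R$-modules. Splicing these sequences repeatedly exhibits $\Gamma U(-jd)$ as a $2j$-th syzygy of $\Gamma U$ for every $j\geq1$. So $\Gamma U$ is free by the syzygy theorem. The first sequence therefore splits, and there is a retraction $\rho:L_0\rar\Gamma V$.

On the other hand, the surjectivity of $L_1\rar\Gamma V$ says that
\[
\Gamma V=\Gamma G\otimes_R\Gamma G+f(\Gamma F\otimes_R\Gamma F).
\]
By \eqref{eq_min}, each term on the right lies both in $\fm(\Gamma G\otimes_R\Gamma F)$ and in $\fm(\Gamma F\otimes_R\Gamma G)$. Hence $\Gamma V$ maps into $\fm L_0$. Applying $\rho$ gives $\Gamma V=\fm\,\Gamma V$, so $\Gamma V=0$ by the graded Nakayama lemma. As $\Gamma V$ contains $f(\Gamma F\otimes_R\Gamma F)$, we get $F=0$ and so $E=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_rank3}]
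We repeat the deduction in \cite{T17}. If $E$ has rank 3, then $\wedge^2E\cong E^{\vee}\otimes\det E$, and $\det E\cong\cO_X(e)$ for some $e$ by the Grothendieck-Lefschetz theorem. The scheme $X$ is Cohen-Macaulay with dualizing sheaf $\cO_X(d-n-2)$, so Serre duality shows that $E^{\vee}$ is ACM along with $E$. Hence $\wedge^2E$ is ACM and Theorem \ref{thm_main} applies.
\end{proof}

\section{Acknowledgement}

Several ideas used here come from earlier work. The two theorems, and the shift of the cohomology of $\wedge^2E$ by four degrees that underlies the hypothesis, are due to Tripathi \cite{T17}. Lemma \ref{lem_res} is Eisenbud's construction of a reduced matrix factorization \cite[Section 6]{Eis}. The local form in Lemma \ref{lem_local} is also used in \cite{MRR} and \cite{T17}. Spliced together, \eqref{seq_c} and \eqref{seq_d} form, up to signs, the tensor product of a matrix factorization of $f$ with one of $-f$; see \cite{Yos} and \cite{KR} for this construction. Proposition \ref{prop_end} is a counterpart, proved directly, of the theorem that if $\operatorname{Tor}_i(M,N)=0$ for $i\gg0$ over a hypersurface ring, then $M$ or $N$ has finite projective dimension (\cite[Theorem 1.9]{HW97}; see also \cite{Mil}). The proofs above do not rely on any of these references.

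\end{document}
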